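# Generic transfer for general spin groups without stability of γ-factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Asgari–Shahidi transfer of generic cuspidal representations from split general spin groups to general linear groups. Earlier proofs rest on the stability of local γ-factors under highly ramified twists. We show that it is enough to know that these factors are monomials in $q^{-s}$. After adding two auxiliary Hecke characters to the candidate transfer, any monomial can be matched by the ε-factor of a principal series. We apply the converse theorem in dimension $2n+2$ and then cancel the two characters.

## 1. Introduction

Let $k$ be a number field with adele ring $\mathbb A$, and fix a nontrivial character $\psi$ of $k\backslash\mathbb A$. Let $G_n$ be the split group $\mathrm{GSpin}_{2n+1}$ (the *odd case*) or $\mathrm{GSpin}_{2n}$ (the *even case*). Its dual group is $\mathrm{GSp}_{2n}(\mathbb C)$ or $\mathrm{GSO}_{2n}(\mathbb C)$, with standard embedding $\iota$ into $\mathrm{GL}_{2n}(\mathbb C)$. By the central character of a representation of $G_n$ we mean its character on the central $\mathrm{GL}_1$ dual to the similitude character.

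**Theorem A** (Asgari–Shahidi [AS, Theorem 1.1]). *Let $\pi$ be an irreducible globally generic cuspidal automorphic representation of $G_n(\mathbb A)$ with central character $\omega$. Let $S$ be a nonempty finite set of finite places such that $\pi_v$ is unramified at all finite $v\notin S$. For $v\notin S$, archimedean or not, let $\phi_v$ be the Langlands parameter of $\pi_v$.*

*Then there is an automorphic representation $\Pi$ of $\mathrm{GL}_{2n}(\mathbb A)$ with central character $\omega^n$ such that, for every $v\notin S$, the component $\Pi_v$ has parameter $\iota\circ\phi_v$ and satisfies $\Pi_v\cong\widetilde\Pi_v\otimes\omega_v$. In particular, $\Pi$ and $\widetilde\Pi\otimes\omega$ are nearly equivalent.*

### Previous proofs

Asgari and Shahidi follow Cogdell, Kim, Piatetski-Shapiro and Shahidi [CKPSS] in combining the converse theorem with the Langlands–Shahidi method. They need two substantial local results.

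1. **Stability of γ-factors** [AS, §4]. This is their main difficulty. The proof uses an auxiliary group with connected centre, explicit Bruhat decompositions, a Mellin transform formula for local coefficients, and asymptotics of partial Bessel functions. A more general stability theorem was later proved in [CPSS].
2. **Holomorphy and nonvanishing of normalized intertwining operators** [AS, §3]. This uses the tempered $L$-function conjecture and the standard module conjecture for $p$-adic general spin groups, together with a bound on the exponents of $\pi_v$.

Cai, Friedberg and Kaplan [CFK] gave another proof by the generalized doubling method. Their result also covers nongeneric representations, and it too uses stability. The trace formula gives much finer results for classical groups [Ar] and for $\mathrm{GSp}_4$ [GT], but requires the stabilization of the twisted trace formula.

### What is new

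We keep the general framework of [CKPSS] and use neither (1) nor (2).

The main new result is Theorem B, a converse theorem in which the factors at the bad places may be arbitrary monomials. It removes the need for any stability theorem, even for $\mathrm{GL}_N$. Its only cost is that it requires twists by $\mathrm{GL}_r$ for two more values of $r$, and Eisenstein series treat all $r$ alike. Booker [Bo] and Agarwal–Krishnamurthy [AK] prove converse theorems for $\mathrm{GL}_2$ with unspecified root numbers by different methods. There the conductor is still assumed compatible with the central character.

In place of (2) we prove directly that the unnormalized operator has at least the poles of the local $L$-factor (Lemma 4). An analogous inequality for doubling integrals is the main local result of [CFK]. The general theorems we quote are stated in §2.1 and §3.2. No result of [AS] or [CFK] is used.

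## 2. A converse theorem with arbitrary monomials

### 2.1. Standard facts on general linear groups

We write $\times$ for normalized parabolic induction. Over a local field, an irreducible representation of $\mathrm{GL}_N$ is determined by its Langlands data. This is a multiset of representations $\delta|\det|^b$, with $\delta$ unitary and square-integrable modulo the centre and $b\in\mathbb R$. The numbers $b$ are its *exponents*. The operation $\boxplus$ takes the union of Langlands data.

Rankin–Selberg $L$- and ε-factors are multiplicative with respect to $\boxplus$. The factor $L(s,\rho\times\rho')$ has no zeros. It is holomorphic wherever $\operatorname{Re}s+b+b'>0$ for all exponents $b$ of $\rho$ and $b'$ of $\rho'$. See [JPSS]; at archimedean places these are the Artin factors.

For a $p$-adic field $F$ with residue field of order $q$, a *monomial of degree $f$* is a function $cq^{-fs}$ with $c\in\mathbb C^\times$ and $f\in\mathbb Z$. Let $a(\mu)$ be the conductor exponent of a character $\mu$ of $F^\times$, not necessarily unitary. Every integer $\ge2$ is a conductor exponent. For a fixed additive character $\psi_F$, Tate's factor $\varepsilon(s,\mu,\psi_F)$ is a monomial of degree $a(\mu)+\ell$, where $\ell$ depends only on $\psi_F$. Moreover,
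$$\varepsilon(s,\mu|\cdot|^z,\psi_F)=\varepsilon(s+z,\mu,\psi_F).$$

For a finite set $S$ of finite places, the compact group $\prod_{v\in S}\mathcal O_v^\times$ embeds in $k^\times\backslash\mathbb A^\times$. Hence there are unitary Hecke characters with any prescribed conductor exponents $\ge 2$ on $S$.

A completed $L$-function is *nice* if it and its dual are entire, are bounded in vertical strips, and satisfy the standard functional equation. The $L$-function of a cuspidal representation of $\mathrm{GL}_r(\mathbb A)$ is nice unless $r=1$ and the character is a power of $|\cdot|$ [GJ].

**Converse theorem** [CPS, Theorem 2]. Let $X$ be an irreducible admissible representation of $\mathrm{GL}_d(\mathbb A)$, $d\ge3$. Suppose its central character is automorphic and its Euler product converges absolutely in a right half-plane. Suppose $L(s,X\times\tau)$ is nice for every unitary cuspidal $\tau$ on $\mathrm{GL}_r(\mathbb A)$, $r<d$, that is unramified on $S$. Then $X$ agrees with an automorphic representation at every place outside $S$.

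**Cuspidal support** [La2], [JS, Theorem 4.4]. The irreducible automorphic representations of $\mathrm{GL}_d(\mathbb A)$ are exactly the constituents of the representations $\sigma_1\times\dots\times\sigma_m$ with the $\sigma_i$ cuspidal. These constituents are the restricted tensor products of local constituents, almost all spherical. The multiset $\{\sigma_i\}$, called the cuspidal support, is determined by the Satake parameters at almost all places.

### 2.2. Statement and proof

Fix a nonempty finite set $S$ of finite places. If $\tau_v$ is an unramified representation of $\mathrm{GL}_r(k_v)$, write $\tau_v=|\cdot|^{z_{v,1}}\boxplus\dots\boxplus|\cdot|^{z_{v,r}}$.

**Theorem B.** *Let $N\ge1$, and let $\Omega$ be a Hecke character. For each $v\notin S$ let $Y_v$ be an irreducible admissible representation of $\mathrm{GL}_N(k_v)$ with central character $\Omega_v$. Assume that almost all $Y_v$ are unramified and that $\prod_{v\notin S}L(s,Y_v)$ converges absolutely in a right half-plane. For each $v\in S$ let $E_v(s)$ be any monomial.*

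*Suppose that for every unitary cuspidal $\tau$ on $\mathrm{GL}_r(\mathbb A)$, $r\le N+1$, that is unramified on $S$, the products*
$$Z(s)=\prod_{v\notin S}L(s,Y_v\times\tau_v),\qquad \widetilde Z(s)=\prod_{v\notin S}L(s,\widetilde Y_v\times\widetilde\tau_v)$$
*extend to entire functions, bounded in vertical strips, and satisfy*
$$Z(s)=\prod_{v\in S}\prod_{j=1}^rE_v(s+z_{v,j})\cdot\prod_{v\notin S}\varepsilon(s,Y_v\times\tau_v,\psi_v)\cdot\widetilde Z(1-s).\tag{2.1}$$
*Then some automorphic representation of $\mathrm{GL}_N(\mathbb A)$ has component $Y_v$ at every $v\notin S$.*

The degree of $E_v$ might be too small for it to be the ε-factor of a representation with central character $\Omega_v$. In dimension at least three, this is the only obstacle.

**Lemma 1.** *Let $F$ be $p$-adic, let $\Omega$ be a character of $F^\times$, and let $d\ge3$. Every monomial of sufficiently large degree equals $\prod_{i=1}^d\varepsilon(s,\mu_i,\psi_F)$ for some ramified characters $\mu_i$ with $\mu_1\cdots\mu_d=\Omega$.*

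*Proof.* Let $f$ be the degree. Write
$$f-d\ell=2a+b+2(d-3),\qquad a\in\mathbb Z,\quad b\in\{2,3\}.$$
For large $f$ we have $a>\max(3,a(\Omega))$. Choose characters with $a(\mu_1)=a$, $a(\mu_3)=b$, and $a(\mu_i)=2$ for $i\ge4$. Put $\mu_2=\Omega(\mu_1\mu_3\cdots\mu_d)^{-1}$. Then $a(\mu_2)=a$, so the product of the ε-factors has degree $f$.

Now replace $(\mu_1,\mu_3)$ by $(\mu_1|\cdot|^z,\mu_3|\cdot|^{-z})$. This preserves $\prod\mu_i$ and multiplies the product of the ε-factors by $q^{-(a-b)z}$. Since $a\ne b$, this multiplier takes every value in $\mathbb C^\times$. ∎

The next lemma is standard.

**Lemma 2.** *Let $F$ be a completion of $k$, let $\rho$ be an irreducible admissible representation of $\mathrm{GL}_N(F)$, and let $\chi$ be a character of $F^\times$. Put $\chi_t=\chi|\cdot|^{it}$. For all but countably many real $t$,*
$$\rho\times\chi_t\times\chi_t^{-1}\cong\rho\boxplus\chi_t\boxplus\chi_t^{-1}.$$

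*Proof.* For essentially square-integrable $\delta,\delta'$, the representation $\delta\times\delta'|\det|^{it}$ is irreducible for all but countably many $t$ [BZ, SV]. When it is irreducible, its two factors can be interchanged. So, outside a countable set of $t$, the characters $\chi_t^{\pm1}$ can be moved past each other and past the Langlands data of $\rho$.

Call the left side $V$ and the right side $J$. It follows that $V$ is a quotient of the standard module of $J$, and a submodule of the module induced in the reverse order. Thus $J$ is both the unique irreducible quotient of $V$ and a submodule of $V$. Since $J$ occurs only once in its standard module, $V=J$. ∎

*Proof of Theorem B.*

**Step 1: add two characters.** Call a unitary Hecke character $\chi$ *deep* if, at each $v\in S$, it is ramified and the monomial
$$E_v(s)\,\varepsilon(s,\chi_v,\psi_v)\,\varepsilon(s,\chi_v^{-1},\psi_v)\tag{2.2}$$
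has degree large enough for Lemma 1, with $d=N+2$ and the character $\Omega_v$. Every $\chi$ with sufficiently large conductors on $S$ is deep. If $\chi$ is deep, so is $\chi|\cdot|^{it}$ for real $t$.

Fix a deep $\chi$. For $v\in S$, let $\mu_{v,1},\dots,\mu_{v,N+2}$ be the characters that Lemma 1 attaches to (2.2). Define $X=\bigotimes'X_v$ by
$$X_v=\begin{cases}Y_v\boxplus\chi_v\boxplus\chi_v^{-1},&v\notin S,\\ \mu_{v,1}\boxplus\dots\boxplus\mu_{v,N+2},&v\in S.\end{cases}$$
Its central character is $\Omega$, and its Euler product converges absolutely in a right half-plane.

Let $\tau$ be as in the theorem. At $v\in S$, the $L$-factors of $X_v\times\tau_v$, of $\tau_v\otimes\chi_v^{\pm1}$, and of their duals all equal $1$. So the completed $L$-function is
$$L(s,X\times\tau)=Z(s)\,L(s,\tau\otimes\chi)\,L(s,\tau\otimes\chi^{-1}),$$
and likewise for the dual. Also, by the choice of the $\mu_{v,i}$, for $v\in S$ we have
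$$\varepsilon(s,X_v\times\tau_v,\psi_v)=\Big(\prod_{j}E_v(s+z_{v,j})\Big)\,\varepsilon(s,\tau_v\otimes\chi_v,\psi_v)\,\varepsilon(s,\tau_v\otimes\chi_v^{-1},\psi_v).$$
The cuspidal representations $\tau\otimes\chi^{\pm1}$ are ramified on $S$, so their $L$-functions are nice. Multiplying their functional equations by (2.1) shows that $L(s,X\times\tau)$ is nice. The converse theorem gives an automorphic representation $X(\chi)$ of $\mathrm{GL}_{N+2}(\mathbb A)$ with
$$X(\chi)_v\cong Y_v\boxplus\chi_v\boxplus\chi_v^{-1}\qquad(v\notin S).$$

**Step 2: cancel globally.** Let $\mathcal C(\chi)$ be the cuspidal support of $X(\chi)$. For any two deep characters $\chi$ and $\xi$, comparison of Satake parameters gives an equality of multisets
$$\mathcal C(\chi)+\{\xi,\xi^{-1}\}=\mathcal C(\xi)+\{\chi,\chi^{-1}\}.$$
Taking $\xi$ with larger conductors on $S$ than $\chi$ shows that
$$\mathcal C(\chi)=\{\sigma_1,\dots,\sigma_m\}+\{\chi,\chi^{-1}\}$$
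for some cuspidal $\sigma_i$. The same equality then shows that $\{\sigma_i\}$ does not depend on $\chi$. Put $\Sigma=\sigma_1\times\dots\times\sigma_m$.

**Step 3: cancel locally.** Fix any $v\notin S$. For every deep $\chi$, the representation $Y_v\boxplus\chi_v\boxplus\chi_v^{-1}$ is a constituent of $\rho\times\chi_v\times\chi_v^{-1}$ for some constituent $\rho$ of $\Sigma_v$.

There are only finitely many constituents $\rho$, and they do not depend on $\chi$. After replacing $\chi$ by a suitable $\chi|\cdot|^{it}$, the conclusion of Lemma 2 holds for all of them. For one of them we then have
$$Y_v\boxplus\chi_v\boxplus\chi_v^{-1}\cong\rho\boxplus\chi_v\boxplus\chi_v^{-1}.$$
Comparing Langlands data gives $Y_v\cong\rho$.

Thus $Y_v$ is a constituent of $\Sigma_v$ for every $v\notin S$. Choosing any constituents at the places of $S$ gives a constituent of $\Sigma$, which is automorphic. ∎

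## 3. Eisenstein series

### 3.1. Notation

The character lattice of $G_n$ has basis $e_0,\dots,e_n$, with dual basis $e_0^*,\dots,e_n^*$. The positive roots are $e_i\pm e_j$ for $1\le i<j\le n$, together with $e_i$ for $1\le i\le n$ in the odd case. The coroots are
$$(e_i-e_j)^\vee=e_i^*-e_j^*,\qquad(e_i+e_j)^\vee=e_i^*+e_j^*-e_0^*,\qquad e_i^\vee=2e_i^*-e_0^*.$$
The central $\mathrm{GL}_1$ is the image of $e_0^*$, and $G_0=\mathrm{GL}_1$. The root datum shows that $G_{r+n}$ has a standard parabolic subgroup $P$ with Levi factor $\mathrm{GL}_r\times G_n$. Write $U$ for its unipotent radical, $\overline U$ for the opposite one, and $\rtimes$ for normalized induction from such a parabolic.

Let $\pi$ and $S$ be as in Theorem A. Twisting $\pi$ by $|2e_0+e_1+\dots+e_n|^t$ twists $\iota\circ\phi_v$ by $|\cdot|^t$, so we may assume that $\pi$ is unitary. For the torus $\mathrm{GSpin}_2$ the transfer is the isobaric sum $\mu\boxplus\omega\mu^{-1}$, where $\mu=\pi\circ e_1^*$. We therefore assume $n\ge2$ in the even case, so that $P$ is maximal.

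For $v\notin S$, define $\Pi_v$ to be the representation with parameter $\iota\circ\phi_v$. The similitude character of $\phi_v$ corresponds to $\omega_v$ [Bor, §10]. On the dual group we have $\iota\cong\iota^\vee\otimes\mathrm{sim}$ and $\det\iota=\mathrm{sim}^n$. Hence
$$\Pi_v\cong\widetilde\Pi_v\otimes\omega_v,\qquad\omega_{\Pi_v}=\omega_v^n.\tag{3.1}$$

For a unitary cuspidal representation $\sigma$ of $\mathrm{GL}_r(\mathbb A)$, put
$$\sigma^*=\widetilde\sigma\otimes\omega,\qquad L_v(s)=L(s,\sigma_v\times\widetilde\Pi_v),\qquad\Lambda(s,\sigma)=\prod_{v\notin S}L_v(s).$$
By (3.1), the dual of $\Lambda(s,\sigma)$ is $\Lambda(s,\sigma^*)$.

Let $T\supset S$ be a finite set containing the archimedean places, outside which all data are unramified. Put $L^T(s)=\prod_{v\notin T}L_v(s)$, and
$$D(s)=\begin{cases}L^T(s,\sigma,\mathrm{Sym}^2\otimes\omega^{-1})&\text{in the odd case},\\ L^T(s,\sigma,\wedge^2\otimes\omega^{-1})&\text{in the even case}.\end{cases}$$

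On $I_v(s)=\sigma_v|\det|^s\rtimes\pi_v$ we have the meromorphic intertwining operator
$$(A_v(s)f)(g)=\int_{\overline U(k_v)}f(\bar ug)\,d\bar u.$$
Translation by the long Weyl element $w_0$ attached to $P$ identifies its target with $\sigma_v^*|\det|^{-s}\rtimes\pi_v^\natural$, where $\pi_v^\natural$ is a conjugate of $\pi_v$. Indeed, $w_0$ sends $e_i^*$ to $e_0^*-e_{r+1-i}^*$ for $1\le i\le r$. Let $M(s)$ be the corresponding global operator.

For a meromorphic function or family of operators $B$, let $p_{s_0}(B)$ be the order of its pole at $s_0$, with zeros counted negatively. At archimedean places we use smooth vectors [Wa, Chapters 10 and 15]. Laurent coefficients are continuous operators, so restricting to $K$-finite vectors does not change $p_{s_0}$.

### 3.2. Quoted results

All the following are unconditional special cases of general theorems. For a summary of (E1), (E3) and (E4), see [S02, §§2–4].

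**(E1) Constant term and Whittaker coefficient** [La1], [S81]. The products $L^T$ and $D$ converge absolutely in a right half-plane and continue meromorphically. On vectors spherical outside $T$,
$$M(s)=\frac{L^T(s)\,D(2s)}{L^T(s+1)\,D(2s+1)}\bigotimes_{v\in T}A_v(s).$$
The Whittaker coefficient of the Eisenstein series attached to $\bigotimes f_v$ is
$$\frac{\prod_{v\in T}\lambda_v(s)(f_v)}{L^T(s+1)\,D(2s+1)}.$$
Here $\lambda_v(s)$ is the Jacquet integral. It is entire, and is a nonzero functional for every $s$.

**(E2) Holomorphy** (Langlands; see [MW, IV.1.11 and IV.3.12] or [Ki, §2]). The Eisenstein series and $M(s)$ are holomorphic for $\operatorname{Re}s\ge0$ provided that
$$\sigma^*\not\cong\sigma\otimes|\det|^z\quad\text{for all }z\in\mathbb C.\tag{$*$}$$

Both (E1) and (E2) also apply with $(G_0,\omega)$ in place of $(G_n,\pi)$, and with $L^T=1$. The one exception is the even case with $r=1$, where there is no proper parabolic and $D=1$.

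**(E3) γ-factors** [S90, Theorem 3.5], [S84], [S85]. Shahidi attaches factors $\gamma(s,\sigma_v,\pi_v,\psi_v)$ to irreducible generic $\sigma_v,\pi_v$ and the representation $\mathrm{std}\otimes\iota^\vee$ of the dual Levi factor. At finite places they are rational in $q_v^{-s}$, and
$$\gamma(s,\sigma_v,\pi_v,\psi_v)\,\gamma(1-s,\widetilde\sigma_v,\widetilde\pi_v,\psi_v^{-1})=1.\tag{3.2}$$
They are multiplicative under parabolic induction. In particular, if $\tau_v$ is unramified and generic and $\eta_v$ is a character, then
$$\gamma(s,\tau_v\otimes\eta_v,\pi_v,\psi_v)=\prod_j\gamma(s+z_{v,j},\eta_v,\pi_v,\psi_v).\tag{3.3}$$
For $v\notin S$ they equal $\gamma(s,\sigma_v\times\widetilde\Pi_v,\psi_v)$. This is multiplicativity at finite places, and compatibility with Artin factors at archimedean places. Shahidi's global functional equation therefore reads
$$\Lambda(s,\sigma)=\prod_{v\in S}\gamma(s,\sigma_v,\pi_v,\psi_v)\cdot\prod_{v\notin S}\varepsilon(s,\sigma_v\times\widetilde\Pi_v,\psi_v)\cdot\Lambda(1-s,\sigma^*).\tag{3.4}$$

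**(E4) Local coefficients** [S81], [S84], [S85], [S90]. For irreducible generic inducing data, the local coefficient $C(s)$ of the intertwining operator $A(s)$ is defined by $\lambda(s)=C(s)\lambda'(s)A(s)$. Here $\lambda$ and $\lambda'$ are the Jacquet integrals on the source and target. Since they are entire and nowhere zero,
$$p_{s_0}(A)\ge p_{s_0}(1/C).\tag{3.5}$$
Up to entire factors without zeros, we have the following values.

- For $\sigma_v|\det|^s\times\rho$ on a general linear group, $C(s)=\gamma(s,\sigma_v\times\widetilde\rho,\psi_v)$.
- For $\eta_v|\cdot|^s\rtimes\pi_v$, with $\eta_v$ a character, $C(s)=\gamma(s,\eta_v,\pi_v,\psi_v)$ in the even case. In the odd case it is this factor times Tate's factor $\gamma(2s,\eta_v^2\omega_v^{-1},\psi_v)$.

**(E5) Finite order** [GL]. The function $L^T(s)$ is a quotient of entire functions of finite order. This consequence of Müller's estimates for Eisenstein series needs no hypothesis on normalized operators.

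**(E6) Generic representations.** The exponents of a unitary generic representation of $\mathrm{GL}_r(k_v)$ lie in $(-\frac12,\frac12)$ [Ta], [V86]. An irreducible generic representation of a split group over $\mathbb R$ or $\mathbb C$ equals its standard module [Ko], [V78, Theorem 6.2].

We also need the last statement for unramified generic $\pi_v$, where it is well known (cf. [Li]). We recall the argument. Let $\pi_v$ be the spherical constituent of the principal series of an unramified character $\xi$, with $|\xi|$ dominant.

No root $\alpha$ satisfies $\xi\circ\alpha^\vee=|\cdot|$. Otherwise, after conjugating $\alpha$ to a simple root, $\pi_v$ would be a constituent of a representation induced from a character of a Levi subgroup of semisimple rank one. Such a representation has no generic constituent [Ro].

The standard module of $\pi_v$ is a summand of the principal series. Its long intertwining operator is the restriction of a product of rank-one operators, attached to roots $\alpha$ with $|\xi(\alpha^\vee(\varpi_v))|<1$. Each of these is invertible because $\xi\circ\alpha^\vee\ne|\cdot|$ [Ca, §3]. So the standard module equals its Langlands quotient $\pi_v$.

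## 4. Three local lemmas

In this section groups are identified with their $k_v$-points.

**Lemma 3.** *At every place $v$ and every $s_0$ we have $p_{s_0}(A_v)\ge0$. This also holds for $(G_0,\omega)$ in place of $(G_n,\pi)$.*

*If $\pi_v=\rho\rtimes\pi'$ with $\rho$ a representation of $\mathrm{GL}_h$, and $B(s)$ is the intertwining operator on $\sigma_v|\det|^s\times\rho$, then $p_{s_0}(A_v)\ge p_{s_0}(B)$.*

*Proof.* The first assertion is the case $h=0$ of the second, with $B$ the identity.

Let $Q$ be the standard parabolic with Levi factor $\mathrm{GL}_{r+h}\times G_{n-h}$, and let $\overline V$ be the opposite unipotent radical. By induction in stages,
$$I_v(s)=(\sigma_v|\det|^s\times\rho)\rtimes\pi'.$$
Every root in $\overline U$ lies either in $\mathrm{GL}_{r+h}$ or in $\overline V$. Hence $\overline U=\overline U_1\overline U_2$, where $\overline U_1=\overline U\cap\mathrm{GL}_{r+h}$ and $\overline U_2=\overline U\cap\overline V$. Integration over $\overline U_1$ defines $B(s)$.

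Choose $0\ne x\in\pi'$ and $\varphi\in C_c^\infty(\overline V)$ with $\int_{\overline U_2}\varphi=1$. Given a holomorphic section $g_s$ of $\sigma_v|\det|^s\times\rho$, define a holomorphic section $f_s$ of $I_v(s)$, supported in the open cell $Q\overline V$, by
$$f_s(y)=\varphi(y)\,g_s\otimes x\qquad(y\in\overline V).$$
Regard sections as functions with values in $\sigma_v\otimes\rho\otimes\pi'$. Then $f_s(u_1u_2)=\varphi(u_2)\,g_s(u_1)\otimes x$ for $u_i\in\overline U_i$. Thus
$$(A_v(s)f_s)(1)=(B(s)g_s)(1)\otimes x,$$
first for large $\operatorname{Re}s$ and then by continuation. Right translates of holomorphic sections are holomorphic sections. So we can choose $g_s$ for which the right side has pole order $p_{s_0}(B)$. ∎

**Lemma 4.** *If $v\notin S$ and $\operatorname{Re}s_0\ge\frac12$, then $p_{s_0}(A_v)\ge p_{s_0}(L_v)$.*

*Proof.* By (E6) and the argument following it, $\pi_v$ equals its standard module. Write its dominant Langlands exponent as $\sum_{j=1}^n b_je_j$. There is no $e_0$ term because $\omega_v$ is unitary.

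We may assume $b_1\ge\dots\ge b_n\ge0$. In the even case this may require applying the diagram automorphism of $G_{r+n}$ that exchanges the last two simple roots. That automorphism preserves $P$, is trivial on $\mathrm{GL}_r$, and changes neither $\Pi_v$ nor $p_{s_0}(A_v)$. The exponents of $\Pi_v$ are the numbers $\pm b_j$.

Put $c=\operatorname{Re}s_0-\frac12\ge0$, and let $h$ be the number of $j$ with $b_j>c$. The roots in the unipotent radical attached to $\mathrm{GL}_h\times G_{n-h}$ are strictly positive on the Langlands exponent. Induction in stages therefore gives
$$\pi_v=\rho\rtimes\pi',\qquad\Pi_v=\rho\boxplus R.$$
Here $\rho$ is an irreducible standard module of $\mathrm{GL}_h$, hence generic. All exponents of $\rho$ are $>c$, and all exponents of $R$ are $\le c$.

Every exponent $a$ of $\sigma_v$ satisfies $|a|<\frac12$. Consequently:

- $L(s,\sigma_v\times\widetilde R)$ is holomorphic at $s_0$, since $(\frac12+c)+a-b>0$ for $b\le c$.
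- $L(1-s,\widetilde\sigma_v\times\rho)$ is holomorphic at $s_0$, since $(\frac12-c)-a+b>0$ for $b>c$.

If $h=0$, the first point and Lemma 3 finish the proof. Otherwise, since local $L$-factors have no zeros,
$$p_{s_0}(L_v)=p_{s_0}\!\left(\frac{L(s,\sigma_v\times\widetilde\rho)}{L(1-s,\widetilde\sigma_v\times\rho)}\right)=p_{s_0}\big(\gamma(s,\sigma_v\times\widetilde\rho,\psi_v)^{-1}\big).$$
By (E4) this is at most $p_{s_0}(B)$, which by Lemma 3 is at most $p_{s_0}(A_v)$. ∎

The last lemma is due in substance to Shahidi [S00]. We include a proof.

**Lemma 5.** *Let $v$ be finite. If $\eta$ is a sufficiently ramified character of $k_v^\times$, then $\eta^2\omega_v^{-1}$ is ramified and $\gamma(s,\eta,\pi_v,\psi_v)$ is a monomial.*

*Proof.* The squares have finite index in $\mathcal O_v^\times$. So the first assertion excludes only finitely many restrictions $\eta|_{\mathcal O_v^\times}$.

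We claim that the operator
$$A_v(s):\ \eta|\cdot|^s\rtimes\pi_v\longrightarrow\omega_v\eta^{-1}|\cdot|^{-s}\rtimes\pi_v^\natural$$
is entire. Suppose it has a pole at $s_0$. By Frobenius reciprocity, its leading Laurent coefficient gives a nonzero map from the Jacquet module of the source to $\omega_v\eta^{-1}|\cdot|^{-s_0}\otimes\pi_v^\natural$. This map kills the functions supported in the open cell $Pw_0P$, because for them the defining integral has compact support and is entire.

The geometric lemma [BZ] describes the contributions of the other cells. On the contribution of the closed cell, $e_1^*(\mathcal O_v^\times)$ acts by $\eta$. On the rest, it acts through the characters of $\mathcal O_v^\times\subset\mathrm{GL}_1$ that occur in the Jacquet module of $\pi_v$ along $\mathrm{GL}_1\times G_{n-1}$. These form a finite set independent of $\eta$. For sufficiently ramified $\eta$, neither they nor $\eta$ agree with $\omega_v\eta^{-1}$ on $\mathcal O_v^\times$. This contradiction proves the claim.

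By (3.5), $C(s)$ has no zeros. The Tate factor in (E4) is a monomial, so $\gamma(s,\eta,\pi_v,\psi_v)$ has no zeros. The same argument applies to $(\eta^{-1},\widetilde\pi_v)$, so by (3.2) it has no poles either. A rational function of $q_v^{-s}$ with no zeros or poles for $s\in\mathbb C$ is a monomial. ∎

## 5. Proof of Theorem A

Choose a unitary Hecke character $\eta$ such that Lemma 5 applies to $\eta_v$ for every $v\in S$. We check the hypotheses of Theorem B for
$$N=2n,\qquad Y_v=\widetilde\Pi_v\otimes\eta_v,\qquad\Omega=\omega^{-n}\eta^{2n},\qquad E_v(s)=\gamma(s,\eta_v,\pi_v,\psi_v).$$
The central characters are correct by (3.1), and the Euler product converges by (E1).

Let $\tau$ be a unitary cuspidal representation of $\mathrm{GL}_r(\mathbb A)$, for any $r$, that is unramified on $S$. Put $\sigma=\tau\otimes\eta$. Then $Z(s)=\Lambda(s,\sigma)$ and $\widetilde Z(s)=\Lambda(s,\sigma^*)$.

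**Functional equation.** Equations (3.3) and (3.4) give (2.1). By Lemma 5, its multiplier has the form $\kappa b^s$ with $\kappa\ne0$ and $b>0$.

**Holomorphy.** At $v\in S$, the representation $\sigma_v\otimes\eta_v^{-1}$ is unramified, whereas
$$\sigma_v^*\otimes\eta_v^{-1}=\widetilde\tau_v\otimes\omega_v\eta_v^{-2}$$
is not. So $(*)$ holds for both $\sigma$ and $\sigma^*$. This use of a ramified twist is due to Kim; see [Ki], [CKPSS].

First apply (E1) and (E2) to $(G_0,\omega)$, unless $D=1$. By Lemma 3, $D(z)/D(z+1)$ is holomorphic for $\operatorname{Re}z\ge0$. Descending from the half-plane of convergence shows that $D$ is holomorphic there. The Whittaker coefficient shows that $1/D(z+1)$ is also holomorphic there. Thus $D(z)$ has neither zeros nor poles for $\operatorname{Re}z\ge1$.

Now apply (E1) and (E2) to $(G_n,\pi)$, at a point $s_0$ with $\operatorname{Re}s_0\ge\frac12$. The factors $D(2s)$ and $D(2s+1)$ contribute no zero or pole. Use Lemma 3 for $v\in S$ and Lemma 4 for $v\in T\setminus S$. This gives
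$$\begin{aligned}
0&\ge p_{s_0}(L^T)-p_{s_0+1}(L^T)+\sum_{v\in T}p_{s_0}(A_v)\\
&\ge p_{s_0}(Z)-p_{s_0+1}(L^T)\\
&\ge p_{s_0}(Z)-p_{s_0+1}(Z).
\end{aligned}$$
The last step holds because local $L$-factors have no zeros. Iterating, we get $p_{s_0}(Z)\le p_{s_0+j}(Z)=0$ for large integers $j$.

So $Z$ is holomorphic for $\operatorname{Re}s\ge\frac12$. The same argument with $\sigma^*$ applies to $\widetilde Z$. By the functional equation, both are entire.

**Boundedness.** The finitely many factors $L_v$ with $v\in T\setminus S$ are meromorphic of finite order. By (E5), the entire functions $Z$ and $\widetilde Z$ therefore have finite order. For large $x$ they are bounded on the line $\operatorname{Re}s=x$, by absolute convergence and Stirling's formula. By the functional equation they are also bounded on $\operatorname{Re}s=1-x$. The Phragmén–Lindelöf principle bounds them in between.

**Conclusion.** Theorem B gives an automorphic representation of $\mathrm{GL}_{2n}(\mathbb A)$ with component $\widetilde\Pi_v\otimes\eta_v$ at every $v\notin S$. Let $\Pi$ be its twist by $\omega\eta^{-1}$. By (3.1), its component at every $v\notin S$ is $\Pi_v$, which has parameter $\iota\circ\phi_v$ and satisfies $\Pi_v\cong\widetilde\Pi_v\otimes\omega_v$. The Hecke characters $\omega_\Pi$ and $\omega^n$ agree outside $S$, so they are equal by weak approximation. ∎
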